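# Keisler's order without chain conditions: a Löwenheim–Skolem theorem for Boolean ultrapowers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parente characterized Keisler's order $\trianglelefteq_\kappa$ by $\kappa$-regular ultrafilters on $\kappa^+$-c.c. complete Boolean algebras of size at most $2^\kappa$, and asked whether the chain condition can be removed. We show in ZFC that the chain condition and the size bound can be removed together. This follows from a stronger theorem. For every $\kappa$-regular ultrafilter $U$ on any complete Boolean algebra $B$, there is one regular ultrafilter $D$ on $\kappa$ such that $M^{[B]}/U$ and $M^\kappa/D$ are $L_{\kappa^+\kappa^+}$-equivalent for every structure $M$. We also remove the chain condition from Ulrich's characterization, which allows non-regular ultrafilters.

## 1. Introduction

Throughout, $\kappa$ is an infinite cardinal. Boolean algebras satisfy $0\ne1$, and homomorphisms need only preserve finite operations.

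An ultrafilter $U$ on a complete Boolean algebra $B$ is *$\kappa$-regular* if there are $u_\alpha\in U$ ($\alpha<\kappa$) and a maximal antichain $W$ such that each $u_\alpha$ is a join of members of $W$, and each $w\in W$ lies below $u_\alpha$ for only finitely many $\alpha$. A filter on the set $\kappa$ is *regular* if it contains a point-finite family indexed by $\kappa$.

We write $M^{[B]}/U$ for the Boolean ultrapower [Man]. As in [P], $U$ *$\kappa^+$-saturates* $T$ if $M^{[B]}/U$ is $\kappa^+$-saturated for every $\kappa^+$-saturated $M\models T$. The related notion of a *$(\kappa,B,T)$-moral* ultrafilter is recalled in Section 5.

For complete countable theories, $T_0\trianglelefteq_\kappa T_1$ means the following [Ke]: for all regular ultrafilters $D$ on $\kappa$ and all $M_i\models T_i$, if $M_1^\kappa/D$ is $\kappa^+$-saturated, then so is $M_0^\kappa/D$.

### Previous results

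* Malliaris and Shelah [MS, Theorems 8.1 and 6.13] proved that every $\kappa^+$-c.c. complete algebra of size at most $2^\kappa$ is a quotient of $\mathcal P(\kappa)$ by a regular $\kappa^+$-good filter. They also proved that morality in the quotient corresponds to saturation of ultrapowers. Their existence theorem is still stated in this form in the survey [Mal]. Ulrich [U1, §3] remarks that it holds for all complete algebras of size at most $2^\kappa$; compare also [BK].
* Parente [P, Theorem 3.9] proved that $T_0\trianglelefteq_\kappa T_1$ if and only if, on every $\kappa^+$-c.c. complete algebra of size at most $2^\kappa$, every $\kappa$-regular ultrafilter that $\kappa^+$-saturates $T_1$ also $\kappa^+$-saturates $T_0$.
* Ulrich [U2] proved the corresponding statement about morality for all ultrafilters on $\kappa^+$-c.c. complete algebras of any size. To my knowledge this is the strongest previous characterization.

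Parente [P, Question 3.10] asked whether the chain condition can be removed. The results above do not cover even $B=\mathcal P(\lambda)$ when $2^\lambda>2^\kappa$.

### New results

Write $M\equiv_\kappa N$ if $M$ and $N$ satisfy the same sentences of $L_{\kappa^+\kappa^+}$, the logic with conjunctions and quantifier blocks of size at most $\kappa$.

**Theorem A.** *Let $U$ be any ultrafilter on any complete Boolean algebra $B$. There is a homomorphism $j:\mathcal P(\kappa)\to B$ such that $D=j^{-1}[U]$ is a regular ultrafilter on $\kappa$ with the following properties.*

1. *If $U$ is $\kappa$-regular, then $M^{[B]}/U\equiv_\kappa M^\kappa/D$ for every structure $M$.*
2. *If $B=\mathcal P(I)$, then $M^I/U\equiv_\kappa M^\kappa/D$ for every $\kappa^+$-saturated structure $M$.*
3. *For every infinite $\mu\le\kappa$, every complete countable $T$ and every $M\models T$, the ultrafilter $U$ is $(\mu,B,T)$-moral if and only if $M^\kappa/D$ is $\mu^+$-saturated.*

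**Theorem B.** *Let $T_0,T_1$ be complete countable theories, and let $C$ be any complete Boolean algebra with an antichain of size $\kappa$. The following are equivalent.*

* (a) *$T_0\trianglelefteq_\kappa T_1$.*
* (b) *On every complete Boolean algebra, every $\kappa$-regular ultrafilter that $\kappa^+$-saturates $T_1$ also $\kappa^+$-saturates $T_0$.*
* (c) *On every complete Boolean algebra $B$, every $(\kappa,B,T_1)$-moral ultrafilter is $(\kappa,B,T_0)$-moral.*
* (d) *On every set, every ultrafilter that $\kappa^+$-saturates $T_1$ also $\kappa^+$-saturates $T_0$.*
* (e) *Statement* (b) *holds for the single algebra $C$.*

Clause (b) answers Parente's question. Clause (c) removes the chain condition from Ulrich's theorem. Theorem A(1) transfers the whole $L_{\kappa^+\kappa^+}$-theory, of which saturation is one part. Section 7 shows that neither its hypothesis nor its bound on conjunctions can be relaxed.

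Under the $\kappa^+$-c.c., a subalgebra closed under joins of size $\kappa$ is complete, so one can pass to a small complete subalgebra. Without the chain condition this fails. We therefore work with subalgebras that need not be complete, and we build the subalgebra together with the homomorphism onto it.

For an uncountable cardinal $\theta$, call a Boolean algebra $B$ *$\theta$-separating* if the following holds. Whenever $P,Q\subseteq B$ have size less than $\theta$ and $p\le q$ for all $p\in P$ and $q\in Q$, some $b\in B$ satisfies $p\le b\le q$ for all such $p,q$. Complete algebras are $\theta$-separating for every $\theta$.

**Theorem C.** *Let $B$ be $2^\kappa$-separating, and let $\mathcal H$ be a family of at most $2^\kappa$ functions $B^\kappa\to B$. There is a homomorphism $j:\mathcal P(\kappa)\to B$ whose range is closed under $\mathcal H$ and such that $j^{-1}[\{1\}]$ is a regular $\kappa^+$-good filter. If $|B|\le2^\kappa$, then $j$ can be taken onto.*

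The other ingredient is a translation, in the spirit of Feferman and Vaught [FV], of infinitary sentences about ultrapowers into statements about $(B,U)$. The translation makes sense for incomplete algebras.

## 2. Extending homomorphisms

We use Sikorski's extension criterion [Ko, §5]. Suppose that $A'$ is generated by a subalgebra $A$ and elements $z_\alpha$. Let $j:A\to B$ be a homomorphism and let $b_\alpha\in B$. Then $j$ extends to $A'$ with $z_\alpha\mapsto b_\alpha$ if and only if, for all $a\in A$ and all disjoint finite sets $s,t$ of indices,

$$
j(a)\wedge\bigwedge_{\alpha\in s}b_\alpha\wedge\bigwedge_{\alpha\in t}\neg b_\alpha\ne0
\quad\Longrightarrow\quad
a\wedge\bigwedge_{\alpha\in s}z_\alpha\wedge\bigwedge_{\alpha\in t}\neg z_\alpha\ne0. \tag{1}
$$

**Lemma 2.1.** *If $B$ is $\theta$-separating, $A$ is a subalgebra of $A'$, and $|A'|<\theta$, then every homomorphism $j:A\to B$ extends to $A'$.*

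*Proof.* By Zorn's lemma it suffices to adjoin one element $z$. Choose $b$ above $\{j(a):a\in A,\ a\le z\}$ and below $\{j(a):a\in A,\ z\le a\}$. Then $z\mapsto b$ satisfies (1). ∎

The next lemma is an algebraic form of Ulrich's compactness theorem [U2], with completeness weakened to separation.

**Lemma 2.2.** *Let $B$ be $\theta$-separating. Let $A$ be a Boolean algebra and $R\subseteq A\times B$, with $|A|,|R|<\theta$. Suppose that $\bigwedge_l b_l\neq0$ implies $\bigwedge_l a_l\ne0$ for any finitely many $(a_l,b_l)\in R$. Then there is a homomorphism $q:A\to B$ with $q(a)\ge b$ for all $(a,b)\in R$.*

*Proof.* Let $B_0\subseteq B$ be generated by the second coordinates of members of $R$. In the free product $A\otimes B_0$, let $J$ be the ideal generated by the elements $b\wedge\neg a$ for $(a,b)\in R$.

We claim that $J\cap B_0=\{0\}$. Suppose that $0\ne c\in B_0$ and $c\le\bigvee_{l<m}(b_l\wedge\neg a_l)$, where $(a_l,b_l)\in R$. Shrink $c$ so that for each $l$, either $c\le b_l$ or $c\wedge b_l=0$. By hypothesis $a=\bigwedge\{a_l:c\le b_l\}$ is nonzero, so $a\wedge c\ne0$ in the free product. But $a\wedge c$ is disjoint from every $b_l\wedge\neg a_l$, a contradiction.

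Thus $B_0$ embeds in $(A\otimes B_0)/J$. By Lemma 2.1, the inclusion $B_0\to B$ extends to a homomorphism $h$ on this quotient. Put $q(a)=h(a/J)$. ∎

## 3. Proof of Theorem C

A function $f$ on finite sets is *monotone* if $s\subseteq t$ implies $f(t)\le f(s)$. It is *multiplicative* if $f(s\cup t)=f(s)\wedge f(t)$. A filter $F$ is *$\kappa^+$-good* if below every monotone $f:[\kappa]^{<\omega}\to F$ there is a multiplicative function into $F$.

A filter $F$ on $\kappa$ is regular and $\kappa^+$-good exactly when it has the following property.

> **(G)** For every monotone $f:[\kappa]^{<\omega}\to F$ there is a point-finite family $Z_\alpha\in F$ ($\alpha<\kappa$) with $\bigcap_{\alpha\in s}Z_\alpha\subseteq f(s)$ for all nonempty finite $s$.

Indeed, (G) gives regularity and the multiplicative function $s\mapsto f(\emptyset)\cap\bigcap_{\alpha\in s}Z_\alpha$. Conversely, intersect the values at singletons of a multiplicative function below $f$ with a family witnessing regularity.

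By [EK], fix an independent family $\mathcal G$ of $2^\kappa$ functions $\kappa\to[\kappa]^{<\omega}$. Independence means that every set
$$\{i<\kappa: g_1(i)=s_1,\dots,g_m(i)=s_m\},$$
with $m\ge0$ and $g_1,\dots,g_m\in\mathcal G$ distinct, is nonempty. Call such a set a *cell outside $\mathcal E$* if no $g_l$ belongs to $\mathcal E$.

An *approximation* is a triple $(A,j,\mathcal E)$, where $A$ is a subalgebra of $\mathcal P(\kappa)$, $j:A\to B$ is a homomorphism, and $\mathcal E\subseteq\mathcal G$. We require that its *size* $|A|+|\mathcal E|+\kappa$ be less than $2^\kappa$, and that

$$
\text{every }a\in A\text{ with }j(a)\ne0\text{ meets every cell outside }\mathcal E. \tag{2}
$$

Approximations are ordered by coordinatewise inclusion. Property (2) is preserved by unions of chains. Each of the next three steps extends a given approximation without increasing its size.

**Step 1: adding up to $\kappa$ given sets to the domain.** Let $A'$ be generated by $A$ and these sets. Call $Z\subseteq\kappa$ *thin* if, for every finite $\mathcal F\subseteq\mathcal G$, some cell outside $\mathcal E\cup\mathcal F$ is disjoint from $Z$.

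The thin sets form a proper ideal $\mathcal T$. To see closure under unions, let $Z,Z'$ be thin and let $\mathcal F$ be finite. Choose a cell outside $\mathcal E\cup\mathcal F$ missing $Z$. Then choose one missing $Z'$ that also avoids the functions used in the first. Their intersection is a cell missing $Z\cup Z'$.

By (2), $j$ vanishes on $A\cap\mathcal T$. So it induces a homomorphism on the image of $A$ in $\mathcal P(\kappa)/\mathcal T$. Extend this to the image of $A'$ by Lemma 2.1. We obtain $j':A'\to B$ extending $j$ and vanishing on $A'\cap\mathcal T$.

For each $a\in A'\setminus\mathcal T$, choose a finite $\mathcal F_a$ such that $a$ meets every cell outside $\mathcal E\cup\mathcal F_a$. Then $(A',j',\mathcal E\cup\bigcup_a\mathcal F_a)$ is an approximation.

In Steps 2 and 3 we pick $g\in\mathcal G\setminus\mathcal E$, put $\mathcal E'=\mathcal E\cup\{g\}$, and adjoin sets with prescribed values. It suffices to check that whenever the left side of (1) is nonzero, the set on the right meets every cell outside $\mathcal E'$. This gives the extension of $j$. It also gives (2), because every member of the new algebra is a finite union of sets of the form on the right of (1).

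**Step 2: adding a given $b\in B$ to the range.** Send $Z=\{i:g(i)=\emptyset\}$ to $b$. If $j(a)\ne0$, then by (2) both $a\cap Z$ and $a\setminus Z$ meet every cell outside $\mathcal E'$.

**Step 3: one instance of (G).** This step uses Kunen's device [Ku]. Let $f:[\kappa]^{<\omega}\to A$ be monotone, with $j(f(s))=1$ for all $s$. Put
$$Z_\alpha=\{i:\alpha\in g(i)\text{ and }i\in f(g(i))\}.$$
This family is point-finite. If $s\ne\emptyset$ and $i\in\bigcap_{\alpha\in s}Z_\alpha$, then $s\subseteq g(i)$, and so $i\in f(g(i))\subseteq f(s)$.

Send every $Z_\alpha$ to $1$. The left side of (1) is nonzero only if $t=\emptyset$ and $j(a)\ne0$. In that case the set on the right contains
$$a\cap f(s)\cap\{i:g(i)=s\}.$$
Since $j(a\cap f(s))\ne0$, this set meets every cell outside $\mathcal E'$, by (2).

**The recursion.** List in order type $2^\kappa$ all monotone functions $f:[\kappa]^{<\omega}\to\mathcal P(\kappa)$ and all pairs $(H,\bar Z)\in\mathcal H\times\mathcal P(\kappa)^\kappa$. Start with $A=\{\emptyset,\kappa\}$ and $\mathcal E=\emptyset$, and take unions at limits.

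* At the stage of $f$, put its values into the domain by Step 1. If they are all sent to $1$, apply Step 3.
* At the stage of $(H,\bar Z)$, put all the $Z_\alpha$ into the domain by Step 1. Then put $H(\langle j(Z_\alpha):\alpha<\kappa\rangle)$ into the range by Step 2.

At stage $\xi<2^\kappa$ the size is at most $|\xi|+\kappa<2^\kappa$. So the recursion continues, whether or not $2^\kappa$ is regular.

Every subset of $\kappa$ is the value of a constant $f$, so the final homomorphism $j$ is defined on $\mathcal P(\kappa)$. By construction $j^{-1}[\{1\}]$ satisfies (G) and the range is closed under $\mathcal H$. If $|B|\le2^\kappa$, add all constant functions to $\mathcal H$ to make $j$ onto. This proves Theorem C. ∎

Under an instance of GCH, this describes the good quotients exactly.

**Corollary 3.1.** *Assume $2^\kappa=\kappa^+$. A Boolean algebra is isomorphic to $\mathcal P(\kappa)/F$ for some regular $\kappa^+$-good filter $F$ if and only if it is $\kappa^+$-separating and has size at most $\kappa^+$.*

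*Proof.* Sufficiency is Theorem C. For necessity, the size bound is clear. Suppose that $P_\alpha\subseteq Q_\beta$ modulo $F$ for all $\alpha,\beta<\kappa$. Apply (G) to $f(s)=\kappa\setminus\bigcup_{\alpha,\beta\in s}(P_\alpha\setminus Q_\beta)$, and put $Z=\bigcup_\alpha(P_\alpha\cap Z_\alpha)$. Then $P_\alpha\cap Z_\alpha\subseteq Z$ and $Z\cap Z_\beta\subseteq Q_\beta$, so $Z$ separates the two families modulo $F$. ∎

## 4. Translating infinitary sentences

Fix a complete theory $T$ in a language of size at most $\kappa$. Fix disjoint sets of variables $Y_0,Y_1,\dots$, each of size $\kappa$, and put $X_n=\bigcup_{m<n}Y_m$.

Let $\Lambda_n$ be the Boolean algebra of first-order formulas with free variables in $X_n$, modulo $T$. Thus $\Lambda_0=\{0,1\}$, $\Lambda_n\subseteq\Lambda_{n+1}$, and $|\Lambda_n|\le\kappa$.

For $\psi\in\Lambda_{n+1}$, let $\psi^\exists\in\Lambda_n$ be obtained by existentially quantifying its finitely many free variables from $Y_n$. Then $\psi\le\psi^\exists$. Also, for $\varphi\in\Lambda_n$, if $\varphi\wedge\psi=0$ then $\varphi\wedge\psi^\exists=0$.

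The *formulas of level $n$* are generated, simultaneously for all $n$, by these rules:

* First-order formulas with free variables in $X_n$ have level $n$.
* Negations of formulas of level $n$, and conjunctions of at most $\kappa$ of them, have level $n$.
* If $\Psi$ has level $n+1$, then $\exists Y_n\Psi$ has level $n$.

We regard each formula as given together with its level and its construction. There are at most $2^\kappa$ such formulas. By renaming bound variables and adding dummy ones, every sentence of $L_{\kappa^+\kappa^+}$ is equivalent to a formula of level $0$.

Let $U$ be an ultrafilter on an arbitrary Boolean algebra $B$. A *type of level $n$* is a homomorphism $p:\Lambda_n\to B$. For such $p$ and for $\Phi$ of level $n$, define $p\Vdash\Phi$ recursively:

* For first-order $\varphi$, $p\Vdash\varphi$ if and only if $p(\varphi)\in U$.
* $p\Vdash\neg\Phi$ if and only if $p\nVdash\Phi$.
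* $p\Vdash\bigwedge_i\Phi_i$ if and only if $p\Vdash\Phi_i$ for all $i$.
* $p\Vdash\exists Y_n\Psi$ if and only if $q\Vdash\Psi$ for some type $q\supseteq p$ of level $n+1$.

There is exactly one type of level $0$. We write $(B,U)\Vdash_T\Phi$ if that type satisfies $\Phi$ in this sense.

**Lemma 4.1.** *For every $(B,U)$ there is a family $\mathcal H$ of at most $2^\kappa$ functions $B^\kappa\to B$ with the following property. If $B'$ is a subalgebra closed under $\mathcal H$, then for every complete $T$ in a language of size at most $\kappa$ and every $\Phi$ of level $0$,*
$$(B',U\cap B')\Vdash_T\Phi\iff(B,U)\Vdash_T\Phi.$$

*Proof.* Up to renaming symbols there are at most $2^\kappa$ theories $T$. Fix $T$, $n$, and a formula $\Psi$ of level $n+1$. For each type $p$ in $B$ with $p\Vdash\exists Y_n\Psi$, choose a witness $q_p$.

Using a fixed surjection $\kappa\to\Lambda_n$, regard $p$ as a member of $B^\kappa$. For each $\psi\in\Lambda_{n+1}$, put into $\mathcal H$ the function $p\mapsto q_p(\psi)$, extended by $0$ to the rest of $B^\kappa$. Doing this for all $T,n,\Psi$ gives at most $2^\kappa$ functions.

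Let $B'$ be closed under $\mathcal H$. If $p$ takes values in $B'$, then so does each $q_p$. By induction on formulas, the two relations $\Vdash$ therefore agree on all types with values in $B'$. ∎

**Lemma 4.2.** *Let $B$ be $\theta$-separating, where $\theta>\kappa$, and let $p$ be a type of level $n$. Let $\psi_i\in\Lambda_{n+1}$ and $c_i\in B$ for $i\in I$, where $|I|<\theta$. Suppose that*
$$\bigwedge_{i\in s}c_i\le p\Big(\big(\bigwedge_{i\in s}\psi_i\big)^\exists\Big)\qquad\text{for every finite }s\subseteq I.$$
*Then some type $q\supseteq p$ of level $n+1$ satisfies $q(\psi_i)\ge c_i$ for all $i$.*

*Proof.* Apply Lemma 2.2 to the pairs $(\psi_i,c_i)$ and the pairs $(\varphi,p(\varphi))$ for $\varphi\in\Lambda_n$. Its hypothesis holds: if $\varphi\wedge\bigwedge_{i\in s}\psi_i=0$, then $\varphi\wedge(\bigwedge_{i\in s}\psi_i)^\exists=0$, and hence $p(\varphi)\wedge\bigwedge_{i\in s}c_i=0$. The resulting $q$ satisfies $q(\varphi)\ge p(\varphi)$ and $q(\neg\varphi)\ge p(\neg\varphi)$, so it extends $p$. ∎

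### Boolean-valued models

A *$B$-valued model of $T$* is a nonempty set $N$ with a homomorphism $\|\cdot\|$ into $B$ from the algebra of sentences with constants from $N$, modulo $T$. We always require *fullness*: each value $\|\exists x\,\varphi(x,\bar a)\|$ equals $\|\varphi(b,\bar a)\|$ for some $b\in N$. The quotient $N/U$ then satisfies Łoś's theorem:
$$N/U\models\varphi(\bar a)\iff\|\varphi(\bar a)\|\in U.$$

The model has *mixing* if, for all pairwise disjoint $c_i\in B$ and all $b_i\in N$, some $b\in N$ satisfies $c_i\le\|b=b_i\|$ for every $i$. For complete $B$ and $M\models T$, the Boolean power $M^{[B]}$ is a $B$-valued model with mixing [Man, Theorems 1.3–1.5]. So is any product $\prod_{i\in I}M_i$ of models of $T$, with $B=\mathcal P(I)$.

An assignment $a:X_n\to N$ has the type $\operatorname{tp}(a):\varphi\mapsto\|\varphi(a)\|$. We will prove, in three situations, that

$$
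N/U\models\Phi\iff(B,U)\Vdash_T\Phi\qquad\text{for all }\Phi\text{ of level }0. \tag{3}
$$

Call $N$ *rich* if, for all $n$ and all $a:X_n\to N$, every type $q\supseteq\operatorname{tp}(a)$ of level $n+1$ equals $\operatorname{tp}(a,b)$ for some $b:Y_n\to N$. This is a variant of Ulrich's saturation for Boolean-valued models [U2]. For rich $N$, an immediate induction shows that $N/U\models\Phi(a)$ if and only if $\operatorname{tp}(a)\Vdash\Phi$. So rich models satisfy (3).

**Proposition 4.3.** *Let $M\models T$.*

* (i) *If $M$ is $\kappa^+$-saturated, then the $\mathcal P(I)$-valued model $M^I$ is rich.*
* (ii) *Let $j:\mathcal P(\kappa)\to B$ be a surjective homomorphism such that $F=j^{-1}[\{1\}]$ satisfies* (G). *Then $M^\kappa$, with the values $\|\varphi(a)\|=j(\{i:M\models\varphi(a(i))\})$, is a rich $B$-valued model. Its quotient by $U$ is $M^\kappa/j^{-1}[U]$.*

*Proof.* (i) Let $q\supseteq\operatorname{tp}(a)$. For each $i\in I$, the set $\{\psi:i\in q(\psi)\}$ is an ordinary complete type extending the type of $a(i)$. By $\kappa^+$-saturation it is realized by $(a(i),b(i))$ for some $b(i):Y_n\to M$. Then $\operatorname{tp}(a,b)=q$.

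(ii) Only richness needs proof. Let $q\supseteq\operatorname{tp}(a)$. For each $\psi\in\Lambda_{n+1}$ choose $Q_\psi\subseteq\kappa$ with $j(Q_\psi)=q(\psi)$. For finite $s\subseteq\Lambda_{n+1}$, let $f(s)$ be the set of $i$ for which some $e:Y_n\to M$ satisfies
$$M\models\psi(a(i),e)\iff i\in Q_\psi\qquad\text{for all }\psi\in s.$$
The function $f$ is monotone. We check that $f(s)\in F$.

For $t\subseteq s$, put $\chi_t=\bigwedge_{\psi\in t}\psi\wedge\bigwedge_{\psi\in s\setminus t}\neg\psi$. Let $R_t$ be the same Boolean combination of the sets $Q_\psi$. Then
$$\kappa\setminus f(s)=\bigcup_{t\subseteq s}\Big(R_t\setminus\{i:M\models\chi_t^\exists(a(i))\}\Big).$$
Each set in this union is sent to $0$, because $j(R_t)=q(\chi_t)\le q(\chi_t^\exists)=\|\chi_t^\exists(a)\|$. So $f(s)\in F$.

Since $|\Lambda_{n+1}|\le\kappa$, property (G) gives a point-finite family $Z_\psi\in F$ for $f$. For each $i$, the set $s_i=\{\psi:i\in Z_\psi\}$ is finite, and $i\in f(s_i)$. (Note that $f(\emptyset)=\kappa$.) Let $b(i)$ witness that $i\in f(s_i)$.

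The set $\{i:M\models\psi(a(i),b(i))\}$ then agrees with $Q_\psi$ on $Z_\psi$. Hence $\|\psi(a,b)\|=q(\psi)$ for every $\psi$. ∎

Boolean powers need not be rich, but regularity makes up for this. The following argument is a Boolean analogue of Shelah's Ehrenfeucht–Fraïssé argument for regular ultraproducts [Sh, VI.1].

**Proposition 4.4.** *If $B$ is complete, $U$ is $\kappa$-regular, and $N$ is a $B$-valued model of $T$ with mixing, then* (3) *holds.*

*Proof.* Take a maximal antichain $W$ and elements $u_{n,\varphi}\in U$ as in the definition of regularity, indexed by the pairs with $n<\omega$ and $\varphi\in\Lambda_n$. For each $w\in W$ choose finite subalgebras $\Delta_n^w\subseteq\Lambda_n$ such that:

* $\varphi\in\Delta^w_n$ whenever $w\le u_{n,\varphi}$;
* $\psi^\exists\in\Delta_n^w$ whenever $\psi\in\Delta^w_{n+1}$.

This is possible because only finitely many pairs satisfy $w\le u_{n,\varphi}$. Take $\Delta_n^w=\{0,1\}$ for all large $n$, and work downwards.

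For types of level $n$, write $p\approx p'$ if
$$w\wedge p(\varphi)=w\wedge p'(\varphi)\qquad\text{for all }w\in W\text{ and }\varphi\in\Delta_n^w.$$
Taking the join over $w\le u_{n,\varphi}$ gives $u_{n,\varphi}\wedge p(\varphi)=u_{n,\varphi}\wedge p'(\varphi)$. So if $p\approx p'$, then

$$
p(\varphi)\in U\iff p'(\varphi)\in U\qquad\text{for all }\varphi\in\Lambda_n. \tag{4}
$$

**Claim.** *Let $p\approx p'$ have level $n$, and let $q\supseteq p$ have level $n+1$. Then there is $q'\supseteq p'$ with $q'\approx q$. If $p'=\operatorname{tp}(a)$, then $q'$ can be taken of the form $\operatorname{tp}(a,b)$.*

For $w\in W$ and each atom $\psi$ of $\Delta^w_{n+1}$, put $c_{w,\psi}=w\wedge q(\psi)$. These elements are pairwise disjoint, and

$$
c_{w,\psi}\le w\wedge p(\psi^\exists)\le p'(\psi^\exists). \tag{5}
$$

It suffices to find $q'\supseteq p'$ with $q'(\psi)\ge c_{w,\psi}$ for all these pairs. Indeed, taking joins of atoms then gives $w\wedge q(\chi)\le q'(\chi)$ for all $\chi\in\Delta_{n+1}^w$. Applying this to both $\chi$ and $\neg\chi$ shows that $q'\approx q$.

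Such a $q'$ exists by Lemma 4.2, using (5) and disjointness.

Now suppose that $p'=\operatorname{tp}(a)$. By fullness and (5), choose $b_{w,\psi}:Y_n\to N$ with $c_{w,\psi}\le\|\psi(a,b_{w,\psi})\|$. By mixing, choose for each $y\in Y_n$ an element $b(y)$ such that $c_{w,\psi}\le\|b(y)=b_{w,\psi}(y)\|$ for all pairs $(w,\psi)$. Each $\psi$ has finitely many free variables, so $c_{w,\psi}\le\|\psi(a,b)\|$. This proves the Claim.

We now show by induction on $\Phi$ that, whenever $\operatorname{tp}(a)\approx p$,
$$N/U\models\Phi(a)\iff p\Vdash\Phi.$$
For first-order formulas this is Łoś's theorem together with (4). Negations and conjunctions are immediate. Let $\Phi=\exists Y_n\Psi$.

If $N/U\models\Psi(a,b)$, the first part of the Claim gives $q\supseteq p$ with $q\approx\operatorname{tp}(a,b)$. By induction, $q\Vdash\Psi$.

Conversely, if $q\supseteq p$ and $q\Vdash\Psi$, the second part of the Claim gives $b$ with $\operatorname{tp}(a,b)\approx q$. By induction, $N/U\models\Psi(a,b)$.

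The case of level $0$ is (3). ∎

## 5. Morality

Let $T$ be complete and countable, and let $\mu\le\kappa$ be infinite. Let $\bar\varphi=\langle\varphi_\alpha(x,\bar y_\alpha):\alpha<\mu\rangle$ be a sequence of formulas. After renaming variables, we assume that the tuples $\bar y_\alpha$ are pairwise disjoint and lie in $Y_0$, and that $x\in Y_1$. For finite $s\subseteq\mu$, put
$$\varepsilon_s=\exists x\bigwedge_{\alpha\in s}\varphi_\alpha(x,\bar y_\alpha)\in\Lambda_1.$$

We recall the definitions of [MS], in the form given in [P, Definitions 3.2 and 3.3]. A monotone $f:[\mu]^{<\omega}\to B\setminus\{0\}$ is a *$\bar\varphi$-possibility* if the following holds. Suppose that $S\subseteq\mu$ is finite and $c\neq0$ satisfies:

* $c\le f(\{\alpha\})$ for all $\alpha\in S$;
* for each $s\subseteq S$, either $c\le f(s)$ or $c\wedge f(s)=0$.

Then there is an assignment in a model of $T$ under which, for all $s\subseteq S$, the formula $\varepsilon_s$ holds exactly when $c\le f(s)$.

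The ultrafilter $U$ is *$(\mu,B,T)$-moral* if, for every $\bar\varphi$, below every $\bar\varphi$-possibility with values in $U$ there is a multiplicative function with values in $U$. These definitions make sense for any Boolean algebra.

Consider the sentence
$$\sigma_{\bar\varphi}:\qquad\forall Y_0\Big(\bigwedge_s\varepsilon_s\ \to\ \exists Y_1\bigwedge_{\alpha<\mu}\varphi_\alpha\Big),$$
which has level $0$ under the usual abbreviations. A model of $T$ is $\mu^+$-saturated if and only if it satisfies every $\sigma_{\bar\varphi}$. In particular, $\equiv_\kappa$ preserves $\mu^+$-saturation of models of $T$.

For complete algebras, the next lemma is essentially in [U2].

**Lemma 5.1.** *Let $B$ be $\kappa^+$-separating. Then $U$ is $(\mu,B,T)$-moral if and only if $(B,U)\Vdash_T\sigma_{\bar\varphi}$ for every $\bar\varphi$ of length $\mu$.*

*Proof.* Unwinding the definition, $(B,U)\Vdash_T\sigma_{\bar\varphi}$ says the following. Every type $p$ of level $1$ with all $p(\varepsilon_s)\in U$ extends to a type $q$ of level $2$ with all $q(\varphi_\alpha)\in U$.

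Suppose that $U$ is moral, and let $p$ be such a type. The function $f(s)=p(\varepsilon_s)$ is a possibility. Indeed, given $S$ and $c$, the required conjunction of formulas $\varepsilon_s$ and $\neg\varepsilon_s$ has $p$-value at least $c$, so it is consistent with $T$. Let $g\le f$ be multiplicative with values in $U$. Lemma 4.2, applied to the pairs $(\varphi_\alpha,g(\{\alpha\}))$, gives the required $q$.

Conversely, assume $(B,U)\Vdash_T\sigma_{\bar\varphi}$, and let $f$ be a $\bar\varphi$-possibility with values in $U$. Put $d_s=\bigwedge_{\alpha\in s}f(\{\alpha\})$. For nonempty $s$ we have $f(s)\le d_s$. Consider the pairs
$$(\varepsilon_s,\ f(s))\quad\text{and}\quad(\neg\varepsilon_s,\ d_s\wedge\neg f(s)),\qquad s\ne\emptyset.$$

They satisfy the hypothesis of Lemma 2.2. To see this, suppose that the second coordinates of finitely many of them have meet $c\ne0$. Let $S$ be the union of the sets $s$ involved. Then $c\le f(\{\alpha\})$ for all $\alpha\in S$. Shrink $c$ so that it lies below or is disjoint from $f(s)$ for each $s\subseteq S$. The definition of a possibility now shows that the first coordinates are jointly consistent with $T$.

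We obtain a type $p$ of level $1$ with $p(\varepsilon_s)\wedge d_s=f(s)$ for all nonempty $s$. In particular, every $p(\varepsilon_s)$ lies in $U$. Choose $q\supseteq p$ with all $q(\varphi_\alpha)\in U$, and put
$$g(s)=f(\emptyset)\wedge d_s\wedge\bigwedge_{\alpha\in s}q(\varphi_\alpha).$$
This function is multiplicative and takes values in $U$. We have $g(\emptyset)=f(\emptyset)$, and $g(s)\le d_s\wedge p(\varepsilon_s)=f(s)$ for nonempty $s$. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Take $\mathcal H$ from Lemma 4.1, and then take $j$ from Theorem C. Let $B'$ be the range of $j$, and put $D=j^{-1}[U]$. The ultrafilter $D$ is regular because it contains $j^{-1}[\{1\}]$.

A sentence of $L_{\kappa^+\kappa^+}$ uses at most $\kappa$ symbols. Passing to reducts, we may therefore assume that the language of $M$ has size at most $\kappa$. Let $T=\operatorname{Th}(M)$. By Proposition 4.3(ii) and Lemma 4.1, every $\Phi$ of level $0$ satisfies

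$$
M^\kappa/D\models\Phi\iff(B',U\cap B')\Vdash_T\Phi\iff(B,U)\Vdash_T\Phi. \tag{6}
$$

Part 1 follows from (6) and Proposition 4.4, applied to $N=M^{[B]}$. Part 2 follows from (6) and Proposition 4.3(i). Part 3 follows from Lemma 5.1 and (6), applied to the sentences $\sigma_{\bar\varphi}$. ∎

For clause (e) we need a transfer in the opposite direction. For morality, a transfer to algebras with an antichain of size $\kappa$ appears in [U2].

**Lemma 6.1.** *Let $C$ be a complete Boolean algebra with an antichain of size $\kappa$, and let $D$ be a regular ultrafilter on $\kappa$. There is a $\kappa$-regular ultrafilter $V$ on $C$ with $M^{[C]}/V\equiv_\kappa M^\kappa/D$ for every $M$.*

*Proof.* Enlarging one member of the antichain, we get a maximal antichain $\{c_i:i<\kappa\}$. Choose ultrafilters $G_i\ni c_i$ on $C$, and put
$$V=\{c\in C:\{i:c\in G_i\}\in D\}.$$
If the sets $Z_\alpha$ witness that $D$ is regular, then the elements $\bigvee_{i\in Z_\alpha}c_i$ witness that $V$ is $\kappa$-regular.

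Let $M_i=M^{[C]}/G_i$, so $M_i\equiv M$. By mixing, the map $\tau\mapsto\langle\tau/G_i:i<\kappa\rangle$ sends $M^{[C]}$ onto $\prod_iM_i$. By Łoś's theorem it induces an isomorphism $M^{[C]}/V\cong\prod_iM_i/D$.

As before, we may assume that the language has size at most $\kappa$. Proposition 4.4, applied to the two $\mathcal P(\kappa)$-valued models $\prod_iM_i$ and $M^\kappa$, gives $\prod_iM_i/D\equiv_\kappa M^\kappa/D$. ∎

**Proof of Theorem B.** Assume (a). Let $U$ be a $\kappa$-regular ultrafilter on $B$ that $\kappa^+$-saturates $T_1$, and take $D$ from Theorem A. Let $M_1\models T_1$ be $\kappa^+$-saturated. By Theorem A(1), $M_1^\kappa/D$ is $\kappa^+$-saturated. By (a), so is $M_0^\kappa/D$ for every $M_0\models T_0$. By Theorem A(1) again, so is $M_0^{[B]}/U$. This proves (b).

The same argument proves (d) using Theorem A(2), and proves (c) using Theorem A(3). Clearly (b) implies (e).

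For the converses, let $D$ be a regular ultrafilter on $\kappa$, let $T$ be complete and countable, and let $M\models T$. By Proposition 4.4 and Lemma 5.1, the following are equivalent:

* $M^\kappa/D$ is $\kappa^+$-saturated;
* $D$ is $(\kappa,\mathcal P(\kappa),T)$-moral;
* $D$ $\kappa^+$-saturates $T$.

So each of (c) and (d) implies (a). The ultrafilter $V$ of Lemma 6.1 $\kappa^+$-saturates exactly the same countable theories as $D$. So (e) implies (a). ∎

**Remark 6.2.** The proof of Theorem A(3) used only that $B$ is $2^\kappa$-separating. So Theorem A(3) and Theorem B(c) hold for all such algebras. If $2^\kappa=\kappa^+$, these include every algebra in which all sets of size at most $\kappa$ have joins.

Theorem A also relates the orders $\trianglelefteq_\kappa$ for different $\kappa$.

**Corollary 6.3.** *Let $\mu\le\lambda$ be infinite, let $E$ be a regular ultrafilter on $\lambda$, and let $M_i\models T_i$. Suppose that $M_1^\lambda/E$ is $\lambda^+$-saturated and $M_0^\lambda/E$ is not $\mu^+$-saturated. Then $T_0\not\trianglelefteq_\kappa T_1$ for every $\kappa$ with $\mu\le\kappa\le\lambda$.*

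*Proof.* The ultrafilter $E$ is $\kappa$-regular, so Theorem A(1) applies with $B=\mathcal P(\lambda)$. For the resulting $D$, the model $M_1^\kappa/D$ is $\kappa^+$-saturated and $M_0^\kappa/D$ is not. ∎

## 7. Sharpness

For infinite $\lambda$, let $M_\lambda$ have universe $[\lambda]^{<\omega}$ and predicates $P_\alpha=\{s:\alpha\in s\}$ for $\alpha<\lambda$. An element of $M_\lambda^{[B]}$ assigns a finite subset of $\lambda$ to each member of a maximal antichain. Therefore
$$M_\lambda^{[B]}/U\models\exists x\bigwedge_{\alpha<\lambda}P_\alpha(x)\iff U\text{ is }\lambda\text{-regular}.$$

Taking $\lambda=\kappa$ shows that the conclusion of Theorem A(1) holds *only* for $\kappa$-regular $U$. Taking $\lambda=\kappa^+$ shows that the conclusion fails for $L_{\kappa^{++}\omega}$, because a regular ultrafilter on $\kappa^+$ is $\kappa^+$-regular and no ultrafilter on $\kappa$ is.

Clauses (c) and (d) of Theorem B need no regularity. In clause (b) it cannot simply be deleted.

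**Proposition 7.1.** *If there is a measurable cardinal, then for every infinite $\kappa$ there are theories $T_0\trianglelefteq_\kappa T_1$ and an ultrafilter on a complete Boolean algebra that $\kappa^+$-saturates $T_1$ but not $T_0$.*

*Proof.* We use the algebra of tree Prikry forcing, described directly. Let $E$ be a nonprincipal countably complete ultrafilter on a cardinal $\nu$. For $A\subseteq\nu^{<\omega}$, put
$$\partial A=\{t:\{\alpha:t^\frown\alpha\in A\}\in E\}.$$
The map $\partial$ preserves complements and countable unions. Let $B=\{A:\partial A=A\}$.

If $W\subseteq B$ and $O=\bigcup W$, then $O\subseteq\partial O$, and $\bigcup_n\partial^nO$ is the least member of $B$ containing $O$. So $B$ is a complete Boolean algebra. Let $U$ consist of the members of $B$ that contain the empty sequence. For each $n$, the cones $[t]=\{r:r\supseteq t\}$ with $t\in\nu^n$ form a maximal antichain of $B$.

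Let $T_1$ be the theory of an infinite set. Clearly $U$ $\kappa^+$-saturates $T_1$. Let $T_0$ be the theory of $(\nu^\omega,(e_n)_{n<\omega})$, where $e_n$ is agreement on the first $n$ coordinates. Its reducts to finite languages are stable and $\aleph_0$-categorical, so $T_0$ does not have the finite cover property. By [Sh, VI.5], such theories are minimal in Keisler's order. Hence $T_0\trianglelefteq_\kappa T_1$.

Let $M\succeq\nu^\omega$ be $\kappa^+$-saturated. For each $t\in\nu^{<\omega}$ choose $a_t\in\nu^\omega$ extending $t$. Let $\tau_n\in M^{[B]}$ take the value $a_t$ on $[t]$, for $t\in\nu^n$. We have $\|e_m(\tau_n,\tau_m)\|=1$ for $m\le n$. So $\{e_n(x,\tau_n):n<\omega\}$ is finitely satisfiable in $M^{[B]}/U$.

Suppose that it is realized by $\tau:W\to M$, where $W$ is a maximal antichain. Put $O=\bigcup W$, and choose $n$ such that the empty sequence lies in $\partial^nO$. The set $A=\|e_{n+1}(\tau,\tau_{n+1})\|$ belongs to $U$, so the empty sequence lies in $\partial^n(O\cap A)$.

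Hence some $t\in\nu^n$ lies in $w\cap A$ for some $w\in W$. Since $w\cap A\in B$, this set contains $t^\frown\alpha$ and $t^\frown\beta$ for some $\alpha\ne\beta$. Then $\tau(w)$ is $e_{n+1}$-equivalent to both $a_{t^\frown\alpha}$ and $a_{t^\frown\beta}$, which is impossible. So $U$ does not $\kappa^+$-saturate $T_0$. ∎

I do not know whether $\kappa$-regularity in Theorem B(b) can be weakened to countable incompleteness.
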